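# A short proof that stationary coarse correlated equilibria are PPAD-hard with a single controller

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Kontogiannis, Panageas and Pollatos proved that computing an approximate stationary Markov coarse correlated equilibrium is PPAD-hard in two-player games where one player controls all transitions. We derive all three of their hardness theorems from one game and two short lemmas. The idea is to add the two players' regrets. The sum does not depend on correlation, and a single one-step inequality shows that a gate is satisfied whenever the sum is small at its outputs.

## 1. The result

### Definitions

We consider games with a finite state set $S$, a discount factor $\gamma\in(0,1)$, and two players $C$ and $R$. At state $s$, player $C$ picks $a\in\{0,1\}$ and player $R$ picks $b\in\{0,1\}$. Player $i$ receives $r_i(s,a,b)\in[0,1]$. The next state is drawn from $P(\cdot\mid s,a)$, so $C$ is the *single controller*.

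A *stationary joint policy* $\pi$ assigns to each state a distribution $\pi(s)$ on action pairs, sampled afresh at every visit. Its marginals are $\pi_C$ and $\pi_R$. The normalized value $V_i^\pi:S\to[0,1]$ is the unique solution of

$$
V_i^\pi(s)=\mathbb E_{(a,b)\sim\pi(s)}\Big[(1-\gamma)\,r_i(s,a,b)+\gamma\sum_{s'}P(s'\mid s,a)\,V_i^\pi(s')\Big]. \tag{1}
$$

The policy $\pi$ is a *perfect $\varepsilon$-CCE* (coarse correlated equilibrium) if

$$
V_i^{\sigma\times\pi_{-i}}(s)-V_i^\pi(s)\le\varepsilon
$$

for each player $i$, each stationary policy $\sigma$ of that player, and each state $s$. It is a *non-perfect $\varepsilon$-CCE* if, for each $i$ and $\sigma$, this inequality holds on average over a given initial distribution $\mu$.

A **Pure-Circuit** instance consists of nodes and gates. Cycles are allowed, and each node is the output of at most one gate. The task is to assign each node a value in $\{0,1,\bot\}$ so that every gate is satisfied. The gate types are as follows.

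- **OR** has one or two inputs. Its output must be 0 if all inputs are 0, and 1 if some input is 1.
- **AND** has one or two inputs. Its output must be 1 if all inputs are 1, and 0 if some input is 0.
- **NOR** and **NAND** are the same with the required output flipped. **NOT** is a one-input NOR.
- **PURIFY** has one input and two outputs. At least one output must be a bit. If the input is a bit, both outputs must equal it.

The problem *$\delta$-Pure-Circuit* allows a $\delta$ fraction of the gates to be violated. The *PCP-for-PPAD hypothesis* [2] says, in the formulation of [5], that this is PPAD-hard for some constant $\delta>0$. We allow all the gates above in order to cover the different gate sets used in [4], [5] and [7].

### Statement

**Theorem.** *Fix a rational $\gamma\in(0,1)$ and let $\varepsilon_0=\min\{\gamma,\frac1{16}\}/256$. For two-player single-controller games with discount factor $\gamma$, binary actions and rewards in $[0,1]$, it is PPAD-hard to compute:*

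*(a) a perfect $\varepsilon$-CCE, for $\varepsilon\le\varepsilon_0$;*

*(b) a non-perfect $\varepsilon$-CCE, for $\varepsilon\le\varepsilon_0/|S|$;*

*(c) a non-perfect $\varepsilon$-CCE, for $\varepsilon\le\delta\varepsilon_0/2$, provided that $\delta$-Pure-Circuit is PPAD-hard.*

Computing an approximate stationary Markov perfect Nash equilibrium is in PPAD [6], and such an equilibrium is an approximate CCE of both kinds. So, as in [7], the problems are PPAD-complete at constant or inverse-polynomial accuracies in these ranges. A proof of the PCP-for-PPAD hypothesis has been announced [12]. It would make (c) unconditional, but we do not rely on it.

### Previous work and what is new

Hardness of stationary equilibria in turn-based games is due to Daskalakis, Golowich and Zhang [3] and to Jin, Muthukumar and Sidford [9]. Hansen and Nie [8] gave a simpler reduction from Pure-Circuit.

The single-controller theorem is due to Farina, Kontogiannis, Panageas and Pollatos [7], whose proof is the only one we know. For $\gamma\in[\frac1{16},1)$, they prove (a) for $\varepsilon<2^{-16}$, (b) for $\varepsilon$ of order $|S|^{-2}$, and (c) for $\varepsilon$ of order $\delta^2$.

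Their proof uses a "forcing" condition for $C$, a "copy" condition for $R$, and estimates that convert action probabilities into values. Each of the two conditions is proved twice: state by state in one game, and on average in another. This takes six lemmas, supported by visitation distributions and a performance-difference lemma. The averaged versions must control losses caused by correlation, so a reward parameter is tuned to $\delta$ or to the circuit size.

We use their game, with one reward rescaled and the constants simplified. **What is new is the analysis.**

- Lemma 1 removes correlation at the outset, with no loss. The non-perfect case then follows from the same argument as the perfect case, by Markov's inequality.
- Lemma 2 replaces forcing, copying and the value estimates by one calculation. It needs no estimate of the controller's action probabilities.
- We read the circuit assignment directly from the controller's values, so each gate output is a comparison with $\frac13$ or $\frac23$.

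The better constants, including $\varepsilon_0=2^{-12}$ for all $\gamma\ge\frac1{16}$, and the extension to $\gamma<\frac1{16}$ are by-products.

The hardness proof uses two outside facts.

1. Pure-Circuit is PPAD-hard [4].
2. A finite discounted Markov decision process has a stationary policy that is optimal from every starting state, among all history-dependent policies [13, §6.2].

## 2. Proof

Until §2.5, assume $\gamma\le\frac1{16}$. Put $\lambda=\gamma/16$, so that $2\varepsilon_0=\lambda/8$.

### 2.1 The game

Given a Pure-Circuit instance, take as states its nodes and two absorbing sinks $z_{1/3}$ and $z_{2/3}$. At $z_\theta$, player $C$ receives $\theta$ and player $R$ receives 0, whatever they play. At every node, the rewards are

$$
r_C=(1-\lambda)\,b+\lambda\,\mathbf 1[a\ne b],\qquad r_R=\lambda\,\mathbf 1[a=b].
$$

Thus $|r_C-b|\le\lambda$ at every node. Moreover, at every state, *the sum $r_C+r_R$ does not depend on $a$*.

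Give each output node a threshold $\theta$:

- $\theta=\frac13$ for the output of OR or NOR, and for the first output of PURIFY;
- $\theta=\frac23$ for the output of AND or NAND, and for the second output of PURIFY.

At an output node, action $a=0$ leads to $z_\theta$, and action $a=1$ leads to a uniformly random input of its gate. For NOR and NAND, swap these two destinations. Any node that is not an output leads to $z_{1/3}$ under both actions. The initial distribution $\mu$ is uniform on the output nodes.

### 2.2 Correlation does not matter

Let $B_i^\pi(s)$ be player $i$'s optimal value from $s$ against $\pi_{-i}$. Define the *total regret*

$$
D^\pi(s)=\big(B_C^\pi(s)-V_C^\pi(s)\big)+\big(B_R^\pi(s)-V_R^\pi(s)\big).
$$

By Fact 2, a single stationary deviation attains $B_i^\pi$ at all states. Hence a perfect $\varepsilon$-CCE has $D^\pi\le2\varepsilon$ everywhere, and a non-perfect one has $\mathbb E_\mu D^\pi\le2\varepsilon$.

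**Lemma 1.** *Let $\pi$ be any stationary joint policy, and let $\hat\pi=\pi_C\times\pi_R$. Then $D^\pi=D^{\hat\pi}\ge0$ at every state.*

*Proof.* Each $B_i^\pi$ depends only on the opponent's marginal. The law of the state sequence depends only on $\pi_C$, and the expectation of $r_C+r_R$ at each state depends only on $\pi_R$. So $V_C^\pi+V_R^\pi$ also depends only on the marginals, and $D^\pi=D^{\hat\pi}$. Finally, $B_i^{\hat\pi}\ge V_i^{\hat\pi}$, because $\pi_i$ is one of player $i$'s possible responses. ∎

### 2.3 Small total regret makes a node a comparator

Fix $\pi$, and write $D=D^\pi=D^{\hat\pi}$ and $V=V_C^{\hat\pi}$. We can compute $V$ from $\pi$ in polynomial time by solving the linear system (1). Define the assignment

$$
x(v)=\begin{cases}0&\text{if }V(v)\le\frac15,\\ 1&\text{if }V(v)\ge\frac45,\\ \bot&\text{otherwise.}\end{cases}
$$

Call a node $v$ *good* if $D(v)\le2\varepsilon_0=\lambda/8$.

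**Lemma 2.** *Let $v$ be a good node, and put $W_a=\sum_{s}P(s\mid v,a)V(s)$. If $W_c-W_{1-c}\ge\frac1{16}$ for a bit $c$, then $x(v)=c$.*

*Proof.* Start at $v$ under $\hat\pi$. Let $g_i$ be player $i$'s gain from unilaterally playing $c$ in the first step and following $\pi_i$ afterwards. By the definition of $B_i$, we have $g_C+g_R\le D(v)$. With $(a,b)\sim\hat\pi(v)$,

$$
\begin{aligned}
g_R&=(1-\gamma)\lambda\big(\Pr[a=c]-\Pr[a=b]\big),\\
g_C&=(1-\gamma)\lambda\big(\Pr[b\ne c]-\Pr[a\ne b]\big)+\gamma\,(W_c-W_{1-c})\Pr[a\ne c].
\end{aligned}
$$

Add these and use $\gamma(W_c-W_{1-c})\ge\lambda$:

$$
\frac\lambda8\;\ge\;(1-\gamma)\lambda\big(\Pr[b\ne c]-\Pr[a\ne c]\big)+\lambda\Pr[a\ne c]\;\ge\;(1-\gamma)\lambda\Pr[b\ne c].
$$

Since $|r_C-b|\le\lambda$ and all values lie in $[0,1]$, equation (1) now gives

$$
|V(v)-c|\;\le\;(1-\gamma)\Pr[b\ne c]+\lambda+\gamma\;\le\;\frac18+\frac1{256}+\frac1{16}\;<\;\frac15. \qquad ∎
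$$

### 2.4 Checking and counting the gates

*Every gate whose outputs are good is satisfied by $x$.* To see this, let $m$ be the average of $V$ over the gate's inputs. At an output of OR, AND or PURIFY, we have $W_1-W_0=m-\theta$. Lemma 2 therefore gives the following table, in which every bound is at least $\frac1{15}$ away from $\theta$.

| threshold | the output is 0 if | the output is 1 if |
|---|---|---|
| $\theta=\frac13$ | $m\le\frac15$ | $m\ge\frac25$ |
| $\theta=\frac23$ | $m\le\frac35$ | $m\ge\frac45$ |

- **OR.** If all inputs are 0, then $m\le\frac15$. If some input is 1, then $m\ge\frac25$.
- **AND.** If some input is 0, then $m\le\frac35$. If all inputs are 1, then $m\ge\frac45$.
- **NOR, NAND.** Swapping the destinations swaps $W_0$ and $W_1$, which flips the outputs in the table.
- **PURIFY.** If the input is a bit, then $m\le\frac15$ or $m\ge\frac45$, and both outputs equal that bit. In every case $m\ge\frac25$ or $m\le\frac35$, so some output is a bit.

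If $\pi$ is a perfect $\varepsilon$-CCE with $\varepsilon\le\varepsilon_0$, then every node is good, so $x$ satisfies every gate. This proves (a).

Now let $\pi$ be a non-perfect $\varepsilon$-CCE, and let $n$ be the number of output nodes. On these nodes, $D$ is nonnegative and has average at most $2\varepsilon$. By Markov's inequality, at most $n\varepsilon/\varepsilon_0$ of them are not good. Distinct gates have distinct outputs, so $x$ violates at most $n\varepsilon/\varepsilon_0$ gates.

If $\varepsilon\le\varepsilon_0/|S|$, this number is less than 1, because $n<|S|$. This proves (b). If $\varepsilon\le\delta\varepsilon_0/2$, it is at most $\delta n/2$. That is at most a $\delta$ fraction of the gates, because each gate has at most two outputs. This proves (c).

### 2.5 Larger discount factors

For $\gamma>\beta:=\frac1{16}$, we slow the game down, as in [7, Remark 5.7]. Build the game above for discount factor $\beta$. At each step, make its transition with probability

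$$
\tau=\frac{\beta(1-\gamma)}{\gamma(1-\beta)}\in(0,1),
$$

and otherwise stay at the current state.

Fix a player and any stationary joint policy. Let $\bar r$ and $\bar P$ be the expected reward vector and the transition matrix in the original game. In the slowed game with discount factor $\gamma$, equation (1) for the value vector $U$ reads

$$
(1-\gamma+\gamma\tau)\,U=(1-\gamma)\,\bar r+\gamma\tau\,\bar PU.
$$

Dividing by $1-\gamma+\gamma\tau=\frac{1-\gamma}{1-\beta}$ gives $U=(1-\beta)\bar r+\beta\bar PU$. So the two games assign the same values to all stationary policies, and they have the same $\varepsilon$-CCE of both kinds. This completes the proof of the theorem. ∎

## 3. Remarks

These remarks are not needed for the proof.

**Sources of the ideas.** The rewards and the wiring are adapted from [7]. Gates that offer a choice between an input state and a constant payoff already appear in [8]. Our stage games are strategically zero-sum in the sense of Moulin and Vial [11]. Lemma 1 adapts the familiar fact that the marginals of a CCE of a zero-sum game form a Nash equilibrium; see [10] for Markov games. The decorrelation identity [7, Lemma 5.1] uses the same cancellation for one particular pair of deviations, in order to prove the averaged copy condition.

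**The hard games exhibit equilibrium collapse.** Both players' regrets are nonnegative under $\hat\pi$. So by Lemma 1, the marginals of an $\varepsilon$-CCE of our game form a $2\varepsilon$-Nash equilibrium, in the corresponding perfect or non-perfect sense.

The introduction of [7] states that collapse is impossible for hard single-controller instances, because of the algorithm in [1, Theorem 4.7]. However, the hypothesis of that theorem [1, Assumption 4.2] concerns mixtures of entire policies. It requires that, for all stationary product policies $\pi^1,\dots,\pi^T$, some stationary $\sigma_C,\sigma_R$ satisfy

$$
\sum_{t}\sum_i\mathbb E_\mu\Big[V_i^{\sigma_i\times\pi^t_{-i}}-V_i^{\pi^t}\Big]\ge0. \tag{2}
$$

Collapse of stationary Markov CCE does not imply (2). Consider our game for two nodes $u,v$, each the NOT of the other, with $\gamma=\frac1{16}$ and any $\mu$ that is positive on both nodes. Let $\pi^1$ play $(1,1)$ at $u$ and $(0,0)$ at $v$, and let $\pi^2$ do the reverse.

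Under either policy, the controller's value exceeds $\frac45$ at the node playing $(1,1)$ and is below $\frac15$ at the other. So at each node the prescribed action $c$ has $W_c-W_{1-c}>\frac1{16}$. A one-step switch by $C$ therefore gains $(1-\gamma)\lambda$ immediately and loses more than $\lambda$ afterwards. A one-step switch by $R$ loses $(1-\gamma)\lambda$.

By iterating (1), every stationary deviation that changes play at a node is strictly worse from $\mu$. No $\sigma_i$ agrees with both $\pi^1_i$ and $\pi^2_i$, so the sum in (2) is always negative. Hence there is no conflict with [1, Theorem 4.7].
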